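\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
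\newcommand{\uto}{\rightrightarrows}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cadlag}{c\`adl\`ag\xspace}
\newcommand{\Step}[1]{\medskip\noindent\textsc{Step~#1.}}

\begin{document}

\title[A L\'evy--Khintchine theorem for evolution families]{A L\'evy--Khintchine theorem for evolution families of Bernstein functions: classification and scaling limits of inhomogeneous branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gumenyuk, Hasebe and P\'erez classified the time-inhomogeneous branching processes on $[0,\infty]$ whose Laplace exponents are absolutely continuous in time. We remove this hypothesis and allow any finite number of types, as well as fixed times of discontinuity. We show that c\`adl\`ag reverse evolution families of Bernstein maps correspond, bijectively and homeomorphically, to systems of L\'evy--Khintchine parameters in which the drift is an arbitrary c\`adl\`ag function. No moment, bounded variation or semimartingale condition is imposed. Non-degenerate families with no regularity in time reduce to c\`adl\`ag ones by a deterministic change of space and time; for one type, this describes all transition kernels with the branching property and with $0$ and $\infty$ absorbing. Finally, we give a necessary and sufficient condition for rescaled multi-type Galton--Watson processes in varying environments to converge to a non-degenerate stochastically continuous limit.
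\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
Continuous-state branching processes describe large populations of small individuals which reproduce independently. In the \emph{time-homogeneous} case, two classical theorems settle their structure. First, every stochastically continuous process of this kind is governed by a branching mechanism of L\'evy--Khintchine form; see Silverstein~\cite{Sil} for one type and Ryzhov and Skorokhod~\cite{RS} for several. Second, in the one-type case these processes are the scaling limits of Galton--Watson processes, and there is a necessary and sufficient condition for convergence; see Lamperti~\cite{Lam} and Grimvall~\cite{Gri}.

In the \emph{time-inhomogeneous} case the Laplace exponents form a reverse evolution family $(v_{s,t})$, and continuity in time no longer implies differentiability. Using Loewner Theory, Gumenyuk, Hasebe and P\'erez \cite[Theorem~3.4]{GHP} proved that, for one type, the \emph{absolutely continuous} families correspond bijectively to locally integrable families of branching mechanisms. Fang and Li~\cite{FL} constructed one-type processes, with fixed discontinuities, from parameters of locally bounded variation, and Li and Zhang~\cite{LZ} did so for two types under a moment condition. He, Li and Xu~\cite{HLX} added a \cadlag drift of unbounded variation to a homogeneous mechanism by rescaling the space. These constructions do not say which processes are obtained. In the opposite direction, integral equations have been derived under moment conditions by Dynkin, Kuznetsov and Skorokhod~\cite{DKS}, and for affine processes which are \emph{assumed} to be semimartingales by Waldenberger~\cite{Wal} and by Keller-Ressel, Schmidt and Wardenga~\cite{KSW}.

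For Galton--Watson processes in varying environments, Kurtz~\cite{Kur} and Borovkov~\cite{Bor} proved limit theorems which allow a drift of unbounded variation but require finite variance. Bansaye and Simatos~\cite{BS} allowed infinite variance but required a drift of bounded variation, a restriction which they describe as intrinsic to their method. See also \cite{FLL}, and \cite{BCM} for random environments. All these results give sufficient conditions.

The purpose of this paper is to extend both classical theorems to the inhomogeneous setting, for any finite number of types and without such assumptions. The proofs rest on one principle: \emph{compositions $u_k\circ\dots\circ u_l$ of Laplace exponents converge if and only if the sums $\sum_j\log(u_j(\lambda)/\lambda)$ do} (Proposition~\ref{prop:key}). It comes from a Harnack inequality (Lemma~\ref{lem:harnack}), which forces every parameter except the drift to have bounded variation. In logarithmic coordinates the drift is a translation, and nothing has to be integrated against it.

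Several ingredients have a history. Passing between multiplicative and additive interval functions is the basic idea of product integration, where bounded variation is usually a hypothesis; see MacNerney~\cite{Mac} and the survey~\cite{GJ}. That monotone concave maps are non-expansive in logarithmic coordinates is standard in nonlinear Perron--Frobenius theory~\cite{LN}. The determinant clock in Section~\ref{ss:noreg} is Goodman's intrinsic time for Markov chains~\cite{Goo}. Time changes, integral equations and continuity theorems for normalized Loewner chains which are merely continuous in time appear in the work of Hasebe, Hotta and Murayama \cite{HH,HHM}.

The main results are as follows.

\begin{description}
\item[Theorem~\ref{thm:main}] \cadlag reverse evolution families of Bernstein maps in $d$ variables correspond bijectively to L\'evy systems, through an integral equation and an explicit inversion formula;
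\smallskip
\item[Corollary~\ref{cor:top}] continuous families correspond to continuous parameters; for $d=1$ this classifies all the continuous-state branching processes defined in~\cite{GHP};
\smallskip
\item[Theorem~\ref{thm:homeo}] the correspondence is continuous in both directions;
\smallskip
\item[Theorem~\ref{thm:noreg} and Corollary~\ref{cor:all}] regularity in time can be dropped for non-degenerate families, and for all families if $d=1$;
\smallskip
\item[Theorems~\ref{thm:GW} and~\ref{thm:GWconv}] necessary and sufficient conditions for the convergence of rescaled multi-type Galton--Watson processes in varying environments.
\end{description}

\noindent Two cases are not treated. For $d\ge2$ we do not classify families that are both degenerate and not \cadlag. The limit theorems do not cross a bottleneck in the sense of~\cite{BS}.

\section{Preliminaries}\label{sec:prelim}
Fix $d\in\N$. Let $V:=(0,\infty)^d$ and $\Y:=[0,\infty)^d\setminus\{0\}$, and let $S:=[0,\infty)^d\cup\{\infty\}$ be the one-point compactification. We write $|x|:=\max_i|x_i|$, $\one:=(1,\dots,1)$, and $\ee_1,\dots,\ee_d$ for the standard basis. Products, quotients, exponentials and logarithms of vectors are taken coordinatewise. Matrices carry the operator norm induced by $|\cdot|$. Finally, $\Delta:=\{(s,t):0\le s\le t<\infty\}$.

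\subsection{Bernstein functions and Bernstein maps}
For $\lambda\in V$ put $E_\lambda(y):=e^{-\ip\lambda y}$ and $E_\lambda(\infty):=0$. Together with the constants, these functions span a dense subalgebra of $C(S)$. The Laplace transform of a probability measure $\mu$ on $S$ is $\lambda\mapsto\int E_\lambda\,\di\mu$.

A \textsl{Bernstein function} on $V$ is a function
\[
f(\lambda)=q+\ip\beta\lambda+\int_\Y\big(1-e^{-\ip\lambda y}\big)\,\nu(\di y),
\]
where $q\ge0$, $\beta\in[0,\infty)^d$ and $\nu$ is a measure with $\int\min\{1,|y|\}\,\nu(\di y)<\infty$. We use the classical fact that $f\colon V\to[0,\infty)$ is a Bernstein function if and only if $e^{-cf}$ is the Laplace transform of a probability measure on $S$ for every $c>0$; see \cite[Chapter~4]{Boc}, or \cite[Theorem~5.2]{SSV} for $d=1$.

Let $\BF_d$ be the set of \textsl{Bernstein maps}, i.e.\ maps $f=(f^1,\dots,f^d)\colon V\to V$ whose components are Bernstein functions. By the fact just quoted and the compactness of $S$, the set $\BF_d$ is closed under composition and under pointwise limits with values in~$V$.

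\subsection{Reverse evolution families and branching processes}
A \textsl{reverse evolution family} is a family $(v_{s,t})_{(s,t)\in\Delta}$ of self-maps of $V$ such that
\[
v_{s,s}=\id,\qquad v_{s,u}=v_{s,t}\circ v_{t,u}\quad(s\le t\le u).
\]
If it is contained in $\BF_d$, then the formula
\[
\int_S E_\lambda(y)\,k_{s,t}(z,\di y)=E_{v_{s,t}(\lambda)}(z),\qquad z\in S,\ \lambda\in V,
\]
defines Markov transition kernels on $S$. They have the \textsl{branching property} $k_{s,t}(z+z',\cdot)=k_{s,t}(z,\cdot)*k_{s,t}(z',\cdot)$, and $0$ and $\infty$ are absorbing. A Markov process with these kernels is called a \textsl{branching process with Laplace exponents} $(v_{s,t})$.

\begin{definition}
A reverse evolution family in $\BF_d$ is \textsl{topological} if $(s,t)\mapsto v_{s,t}(\lambda)$ is continuous for each $\lambda\in V$. It is \textsl{\cadlag} if, for each $\lambda\in V$:
\begin{enumerate}[label=\rm(R\arabic*)]
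\item\label{R1} for each $r\ge0$, $v_{s,t}(\lambda)\to\lambda$ as $s,t\to r$ subject to $r\notin(s,t]$;
\item\label{R2} for each $r>0$, the limit $v_{r-,r}(\lambda):=\lim_{s\uparrow r}v_{s,r}(\lambda)$ exists in $V$.
\end{enumerate}
\end{definition}

Topological families are \cadlag. By \cite[Theorem~3.1]{GHP}, the topological families in $\BF_1$ are exactly the Laplace exponents of the stochastically continuous branching processes on $[0,\infty]$.

\subsection{Branching mechanisms}
For $1\le i\le d$ let
\[
\omega_i(y):=1-2e^{-\ip\one y}+e^{-\ip\one y-y_i},\qquad y\in\Y.
\]
With $y':=\sum_{j\ne i}y_j$ we have $\omega_i(y)=(1-e^{-y'})+e^{-y'}(1-e^{-y_i})^2$, so $\omega_i(y)$ is comparable to $\min\{1,y_i^2+y'\}$. Let $\Gen_i$ be the convex cone of functions on $V$ of the form
\begin{equation}\label{eq:mech}
\phi(\lambda)=-q+a\lambda_i+b\lambda_i^2-\sum_{j\ne i}\gamma_j\lambda_j+\int_\Y\big(e^{-\ip\lambda y}-1+\lambda_iy_i1_{\{|y|<1\}}\big)\,\pi(\di y),
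\end{equation}
where $a\in\R$, $q,b,\gamma_j\ge0$, and $\pi$ is a measure with $\int\omega_i\,\di\pi<\infty$. The integrand is $O(\omega_i(y))$, locally uniformly in $\lambda$. For $d=1$ this is Silverstein's representation. The next lemma is standard; a proof is included in Appendix~\ref{app:cone}.

\begin{lemma}\label{lem:cone}
\begin{enumerate}[label=\rm(\roman*)]
\item The parameters in \eqref{eq:mech} are determined by $\phi$, and
\[
\ell_i(\phi):=\phi(\one+\ee_i)-2\phi(\one)=q+2b+\sum_{j\ne i}\gamma_j+\int\omega_i\,\di\pi .
\]
\item A finite pointwise limit of a sequence in $\Gen_i$ belongs to $\Gen_i$.
\item The functions $a\lambda_i-f(\lambda)$, with $a\in\R$ and $f$ a Bernstein function, form a subset of $\Gen_i$ which is dense for locally uniform convergence.
\end{enumerate}
\end{lemma}

\section{Classification of time-inhomogeneous branching processes}\label{sec:class}

\subsection{An integral equation for Laplace exponents}
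We begin with the parameters.

\begin{definition}
A \textsl{L\'evy system} consists of the following data, for $1\le i\le d$ and $j\ne i$:
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} a \cadlag function $A\colon[0,\infty)\to\R^d$ with $A_0=0$;
\item\label{S2} continuous non-decreasing functions $Q^i,B^i,\Gamma^{ij}$ on $[0,\infty)$ vanishing at $0$, and Borel measures $\Pi^i$ on $(0,\infty)\times\Y$ such that $t\mapsto\int_{(0,t]\times\Y}\omega_i(y)\,\Pi^i(\di r,\di y)$ is finite and continuous;
\item\label{S3} maps $f_r\in\BF_d$, $r>0$, with $f_r(\one)=\one$ and $\sum_{0<r\le t}|f_r(\lambda)-\lambda|<\infty$ for all $t>0$ and $\lambda\in V$.
\end{enumerate}
\end{definition}

Given a L\'evy system, put
\[
\psi^i(\lambda,\di r):=-\di Q^i_r+\lambda_i^2\,\di B^i_r-\sum_{j\ne i}\lambda_j\,\di\Gamma^{ij}_r+\int_\Y\big(e^{-\ip\lambda y}-1+\lambda_iy_i1_{\{|y|<1\}}\big)\,\Pi^i(\di r,\di y)
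\]
and $\psi:=(\psi^1,\dots,\psi^d)$. The \textsl{exponent} of the system is the family of maps $H_t\colon\R^d\to\R^d$ given by
\begin{equation}\label{eq:H}
H_t(\log\lambda):=-A_t-\frac{\psi(\lambda,(0,t])}{\lambda}+\sum_{0<r\le t}\log\frac{f_r(\lambda)}{\lambda}.
\end{equation}
For $t\ge0$ and $\lambda\in V$ we consider the equation
\begin{equation}\label{eq:main}
\log v(s)=\log\lambda-(A_t-A_s)-\int_{(s,t]}\frac{\psi(v(r),\di r)}{v(r)}+\sum_{s<r\le t}\log\frac{f_r(v(r))}{v(r)},\quad 0\le s\le t.
\end{equation}
Solutions are sought among the functions $v\colon[0,t]\to V$ for which $\log v$ is \cadlag. The series then converges absolutely, by \eqref{eq:normal} below.

\begin{theorem}\label{thm:main}
For every \cadlag reverse evolution family $(v_{s,t})$ in $\BF_d$ there is a unique L\'evy system such that $s\mapsto v_{s,t}(\lambda)$ solves \eqref{eq:main} for all $t\ge0$ and $\lambda\in V$. Its exponent is
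\begin{equation}\label{eq:inv}
H_t(\log\lambda)=\lim\sum_{k=1}^m\log\frac{v_{t_{k-1},t_k}(\lambda)}{\lambda},
\end{equation}
the limit being taken over partitions $0=t_0<\dots<t_m=t$ directed by refinement. Moreover, $v_{r-,r}=e^{-(A_r-A_{r-})}f_r$ for all $r>0$.

Conversely, for every L\'evy system, every $t\ge0$ and every $\lambda\in V$, equation \eqref{eq:main} has exactly one solution $s\mapsto v_{s,t}(\lambda)$, and $(v_{s,t})$ is a \cadlag reverse evolution family in $\BF_d$.
\end{theorem}

\begin{corollary}\label{cor:top}
The family $(v_{s,t})$ is topological if and only if $A$ is continuous and $f_r=\id$ for all $r$. In that case there are an increasing homeomorphism $\theta$ of $[0,\infty)$ and a reverse evolution family $(w_{s,t})$ in $\BF_d$, locally Lipschitz in $(s,t)$, such that
\[
v_{s,t}(\lambda)=e^{A_s}\,w_{\theta(s),\theta(t)}(e^{-A_t}\lambda).
\]
\end{corollary}

\begin{theorem}\label{thm:homeo}
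Let $(v^n_{s,t})$, $n\in\N$, be \cadlag reverse evolution families in $\BF_d$, and let $H^n$ be the exponents of their L\'evy systems. The following conditions are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item for each $\lambda\in V$, $\log v^n_{s,t}(\lambda)$ converges in $\R^d$ locally uniformly in $(s,t)\in\Delta$;
\item for each $x\in\R^d$, $H^n_t(x)$ converges in $\R^d$ locally uniformly in $t\ge0$.
\end{enumerate}
If they hold, the limits are a \cadlag family and the exponent of its L\'evy system.
\end{theorem}

\begin{remark}
Suppose that $f_r=\id$ for all $r$ and that $A$ is continuous and of locally bounded variation. By the chain rule, \eqref{eq:main} becomes
\[
v(s)=\lambda-\int_s^t v(r)\,\di A_r-\int_s^t\psi(v(r),\di r).
\]
For $d=1$ this is the equation of~\cite{FL} with continuous parameters. If the parameters are absolutely continuous in time, it is the Loewner--Kufarev ODE of \cite[Theorem~3.4]{GHP}, restricted to the positive half-line. The class in Theorem~\ref{thm:main} is strictly larger: already the deterministic process $Z_t=e^{-A_t}Z_0$ need not be a semimartingale.
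\end{remark}

The three results are proved in Section~\ref{ss:proofs}, after two preparatory subsections.

\subsection{Logarithmic coordinates and a Harnack inequality}
For $f\colon V\to V$ put
\[
g_f(x):=\log f(e^x),\qquad h_f(x):=g_f(x)-x,\qquad x\in\R^d.
\]
For $f=v_{s,t}$ we write $g_{s,t}$ and $h_{s,t}$. For $h\colon\R^d\to\R^d$, let $\|h\|_R$ and $\Lip_Rh$ be the supremum of $|h|$ and the Lipschitz constant of $h$ on $\{|x|\le R\}$. We shall measure $h$ by the \emph{linear} functional
\[
\delta(h):=\sum_{i=1}^d\big(h^i(0)-h^i(\ee_i\log2)\big),\qquad|\delta(h)|\le2d\,\|h\|_1 .
\]

To treat Galton--Watson processes at the same time, we enlarge $\BF_d$. For $N>0$, let $\LL_N$ be the set of maps $f\colon V\to V$ such that, for each $i$,
\[
f^i(\lambda)=-N_i\log\EE\big[E_\lambda(Y)\big]
\]
for some $N_i\ge N$ and some $S$-valued random variable $Y$ depending on $i$. Then $\BF_d\subset\LL_N$ for every $N$.

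\begin{lemma}\label{lem:harnack}
There are constants $C_R\ge1$, depending only on $R\ge1$, such that the following holds for all $N>0$ and $f\in\LL_N$.
\begin{enumerate}[label=\rm(\roman*)]
\item The Jacobian matrix $Dg_f(x)$ is substochastic. In particular, $g_f$ is $1$-Lipschitz and $\delta(h_f)\ge0$.
\item If $|h_f(0)|+3R\le\log N$, then
\begin{equation}\label{eq:harnack}
\Lip_Rh_f\le C_R\min\big\{\delta(h_f),\,\|Dh_f(0)\|\big\}.
\end{equation}
\end{enumerate}
In particular, \eqref{eq:harnack} holds for all $R\ge1$ if $f\in\BF_d$.
\end{lemma}

\begin{proof}
Each $f^i$ is smooth, positive, non-decreasing and concave. Hence $\partial_jf^i\ge0$ and $\sum_j\lambda_j\partial_jf^i\le f^i$, which says that $Dg_f$ is substochastic. Put $\epsilon_i:=-\partial_ih_f^i\ge0$. Then
\begin{equation}\label{eq:eps}
\sum_j|\partial_jh^i_f|\le2\epsilon_i,\qquad\delta(h_f)=\sum_i\int_0^{\log2}\epsilon_i(u\ee_i)\,\di u .
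\end{equation}
This proves (i). For (ii) it suffices, by \eqref{eq:eps}, to show that $\epsilon_i(x)\le C\epsilon_i(y)$ for $|x|,|y|\le R$, with $C$ depending only on~$R$.

Fix $i$, with the corresponding $N_i$ and $Y$. Put
\[
m(\lambda):=\frac{\partial_if^i(\lambda)}{N_i}=\frac{\EE[Y_iE_\lambda(Y);\,Y\ne\infty]}{\EE[E_\lambda(Y)]},\qquad
U(\lambda):=\frac{f^i(\lambda)}{N_i}-\lambda_im(\lambda)\ge0,
\]
so that $\epsilon_i(\log\lambda)=N_iU(\lambda)/f^i(\lambda)$. Let $\kappa(a,b):=1-(1+a)e^{-a-b}$ and, for $m\in\R$,
\[
W(\lambda,m):=\EE\Big[\kappa\Big(\lambda_i(Y_i-m),\sum_{j\ne i}\lambda_jY_j\Big)\Big],
\]
the integrand being $1$ when $Y=\infty$. With $u:=\lambda_i(m(\lambda)-m)$, a direct computation gives $W(\lambda,m)=1-(1+u)e^{-u}e^{-U(\lambda)}$. Therefore
\begin{equation}\label{eq:var}
1-e^{-U(\lambda)}=W(\lambda,m(\lambda))\le W(\lambda,m)\qquad\text{for all }m\in\R.
\end{equation}

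For $a\ge-1$ and $b\ge0$, the number $\kappa(a,b)$ lies between the maximum and the sum of $\kappa(a,0)=\int_0^aue^{-u}\di u$ and $1-e^{-b}$. So there are absolute constants $c_1,c_2>0$ with
\begin{equation}\label{eq:kappa}
c_1\min\{1,a^2+b\}\le\kappa(a,b)\le c_2\min\{1,a^2+b\},\qquad a\ge-1,\ b\ge0.
\end{equation}

Now let $\lambda=e^x$ and $\mu=e^y$ with $|x|,|y|\le R$, and let $c:=e^{2R}$. By (i) and the hypothesis, $f^i(\lambda)$ and $f^i(\mu)$ are at most $N_i/c$, and $f^i(\mu)\le cf^i(\lambda)$. Hence $U(\lambda)\le1$, $\mu_im(\mu)\le1/c$ and $\lambda_im(\mu)\le1$. Thus \eqref{eq:kappa} applies to the integrands of both $W(\lambda,m(\mu))$ and $W(\mu,m(\mu))$. Using \eqref{eq:var} and $\lambda\le c\mu$, we get
\[
\tfrac12U(\lambda)\le1-e^{-U(\lambda)}\le W(\lambda,m(\mu))\le\frac{c_2}{c_1}c^2\,W(\mu,m(\mu))\le\frac{c_2}{c_1}c^2\,U(\mu).
\]
It follows that $\epsilon_i(x)\le2(c_2/c_1)c^3\epsilon_i(y)$.
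\end{proof}

We record some consequences. For a L\'evy system, \ref{S3} and \eqref{eq:harnack} give
\begin{equation}\label{eq:normal}
\sum_{r\le t}\|h_{f_r}\|_R\le RC_R\sum_{r\le t}\delta(h_{f_r})<\infty .
\end{equation}
For a reverse evolution family in $\LL_N$, the $1$-Lipschitz property gives
\begin{align}
|h_{s,u}(x)|&\le|h_{s,t}(x)|+|h_{t,u}(x)|,&&s\le t\le u,\label{eq:sub}\\
|g_{s',t'}(x)-g_{s,t}(x)|&\le|h_{s',s}(g_{s,t}(x))|+|h_{t,t'}(x)|,&&s'\le s\le t\le t'.\label{eq:nest}
\end{align}

\subsection{Compositions and sums}
Let $0<t_1<t_2<\dots$ tend to infinity, and let $u_1,u_2,\dots$ be self-maps of $V$. For a bounded interval $I\subset(0,\infty)$ of any type containing exactly $t_k,\dots,t_l$, put
\[
v_I:=u_k\circ\dots\circ u_l,\qquad g_I:=g_{v_I},\qquad h_I:=h_{v_I},\qquad H_I:=h_{u_k}+\dots+h_{u_l},
\]
with $v_I:=\id$ and $H_I:=0$ if $I$ contains no $t_k$. We call $v_{s,t}:=v_{(s,t]}$ a \textsl{step family} with \textsl{atoms} $t_k$, and write $H_t:=H_{(0,t]}$. Its \textsl{cells} in $(0,T]$ are the singletons $\{t_k\}\subset(0,T]$ and the \textsl{gaps}, i.e.\ the components of the rest of $(0,T]$.

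A sequence of step families is \textsl{admissible} if the $n$-th one is contained in $\LL_{N_n}$, where $N_n\to\infty$. We write $h^n\uto h$ or $H^n\uto H$ for convergence which, for each fixed $x$, is locally uniform in the time parameters.

\begin{proposition}\label{prop:key}
For an admissible sequence of step families, $h^n\uto h$ for some $h$ if and only if $H^n\uto H$ for some $H$. In that case $h^n_I(x)$ and $H^n_I(x)$ converge uniformly in $I\subset(0,T]$ and $|x|\le R$, for all $T$ and $R$.
\end{proposition}

The proof uses the following estimate.

\begin{lemma}\label{lem:compare}
Consider a step family in $\LL_N$, and suppose that \eqref{eq:harnack} holds for all $u_k$ with $t_k\in I$. Let $|x|+\eta\le R$. Suppose that either $|h_J(x)|\le\eta$ for all intervals $J\subset I$, or $|H_J(x)|\le\eta$ for all intervals $J\subset I$. Then
\[
|h_I(x)-H_I(x)|\le C_R\,\eta\,\delta(H_I).
\]
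\end{lemma}

\begin{proof}
Number the atoms in $I$ from $1$ to $m$ and write $g_k,h_k$ for $g_{u_k},h_{u_k}$. Put $x_m=y_m:=x$, $x_{k-1}:=g_k(x_k)$ and $y_{k-1}:=y_k+h_k(x)$. Then $x_0-y_0=h_I(x)-H_I(x)$.

In the first case $|x_k-x|\le\eta$ for all $k$, and $x_0-y_0=\sum_k(h_k(x_k)-h_k(x))$. In the second case $|y_k-x|\le\eta$ for all $k$, and
\[
|x_{k-1}-y_{k-1}|\le|g_k(x_k)-g_k(y_k)|+|h_k(y_k)-h_k(x)|\le|x_k-y_k|+|h_k(y_k)-h_k(x)|.
\]
In both cases $|x_0-y_0|\le\eta\sum_k\Lip_Rh_k\le C_R\,\eta\,\delta(H_I)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $T$; all intervals below lie in $(0,T]$. Given two step families and an interval $I$, some interval $(s,t]$ contains the same atoms of both families as $I$ does. So the Cauchy property, uniformly in $s\le t\le T$, is equivalent to the Cauchy property uniformly in $I$.

Assume that one of the two sequences converges. For a singleton we have $h^n_{\{r\}}=H^n_{\{r\}}$, so $h^n_{\{r\}}(0)$ is bounded in $n$ and $r\le T$. Hence, for each $R$ and all large $n$, inequality \eqref{eq:harnack} holds at all atoms in $(0,T]$, and Lemma~\ref{lem:compare} applies.

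\Step{1} \emph{There is $M<\infty$ such that $\delta(H^n_T)\le M$ and $|h^n_I(0)|\le M$ for all $n$ and $I$.}

If $H^n$ converges, the first bound is clear. The second follows from Lemma~\ref{lem:compare} with $x=0$ and $\eta=R=1+\sup_{n,J}|H^n_J(0)|$.

If $h^n$ converges, the second bound is clear. The maps $h^n_J$ are $2$-Lipschitz, so the convergence is uniform on bounded sets of $x$. Let $\eta:=1/(4dC_2)$ and choose $n_0$ with $\|h^n_J-h^{n_0}_J\|_1\le\eta$ for all $J$ and all $n\ge n_0$. Let $I$ be a gap of the $n_0$-th family. Then $\|h^n_J\|_1\le\eta$ for $J\subset I$, and for large $n$ Lemma~\ref{lem:compare} gives
\[
|\delta(h^n_I)-\delta(H^n_I)|\le2dC_2\,\eta\,\delta(H^n_I)=\tfrac12\delta(H^n_I).
\]
Thus $\delta(H^n_I)\le2\delta(h^n_I)\le4d$. For a singleton $I$ we have $\delta(H^n_I)=\delta(h^n_I)\le2d$. Summing over the finitely many cells of the $n_0$-th family gives the first bound.

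\Step{2} For large $n$ we have $\Lip_RH^n_I\le C_RM$. So whichever sequence is assumed to converge does so uniformly on bounded sets of $x$. Fix $R>M+1$ and $\eta\in(0,1)$. Choose $n_0$ such that the terms of that sequence with $n\ge n_0$ are within $\eta$ of the $n_0$-th term in $\|\cdot\|_R$, on all intervals. Let $I_1,\dots,I_p$ be the cells of the $n_0$-th family, in increasing order. Applying Lemma~\ref{lem:compare} on the gaps, we get for all large $n$ and all $I$
\begin{equation}\label{eq:cells}
\sum_{j=1}^p\|h^n_{I\cap I_j}-H^n_{I\cap I_j}\|_R\le C_{R+1}M\eta .
\end{equation}

If $h^n$ converges, then \eqref{eq:cells} and the additivity of $H^n_I$ give, for large $n$ and $m$,
\[
\|H^n_I-H^m_I\|_R\le2C_{R+1}M\eta+p\sup_J\|h^n_J-h^m_J\|_R .
\]
If $H^n$ converges, write $g^n_I=g^n_{I\cap I_1}\circ\dots\circ g^n_{I\cap I_p}$ and replace the factors by those of $g^m_I$ one at a time, starting from the right. All factors are $1$-Lipschitz and $|g^m_J(x)|\le|x|+M$. Hence
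\[
\|h^n_I-h^m_I\|_{R-M}\le\sum_{j=1}^p\|h^n_{I\cap I_j}-h^m_{I\cap I_j}\|_R\le2C_{R+1}M\eta+p\sup_J\|H^n_J-H^m_J\|_R .
\]
In either case, let $n,m\to\infty$ and then $\eta\to0$. The other sequence is uniformly Cauchy.
\end{proof}

We say that $(v_{s,t})$ and $H$ are \textsl{associated} if they are the limits of one admissible sequence as in Proposition~\ref{prop:key}. In that case $v_I$, $h_I$ and $H_I$ are defined for all bounded intervals as limits. By uniform convergence they are also the appropriate one-sided limits of $v_{s,t}$, $h_{s,t}$ and $H_t-H_s$.

\begin{lemma}\label{lem:assoc}
Let $(v_{s,t})$ and $H$ be associated.
\begin{enumerate}[label=\rm(\roman*)]
\item Each of $(v_{s,t})$ and $H$ determines the other.
\item All $v_I$ belong to $\BF_d$, and $(v_{s,t})$ is a \cadlag reverse evolution family. The functions $s\mapsto g_{s,t}(x)$ and $t\mapsto H_t(x)$ are \cadlag, and $H_{\{r\}}=h_{\{r\}}=h_{r-,r}$.
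\item $\Lip_RH_I\le C_R\,\delta(H_I)$ for all $I$ and $R\ge1$.
\item If $|x|+\eta<R$ and $|h_J(x)|\le\eta$ for all intervals $J\subset I$, then $|h_I(x)-H_I(x)|\le C_R\,\eta\,\delta(H_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), interlace two admissible sequences and apply Proposition~\ref{prop:key}. If $f\in\LL_N$, then $N_i(1-e^{-f^i/N_i})=N_i\,\EE[1-E_\lambda(Y)]$ is a Bernstein function which differs from $f^i$ by at most $(f^i)^2/(2N)$. Hence $v_I\in\BF_d$. The other statements in (ii) hold for step families and are preserved by the uniform convergence in Proposition~\ref{prop:key}. Statements (iii) and (iv) follow by passing to the limit in \eqref{eq:harnack}, summed over the atoms in $I$, and in Lemma~\ref{lem:compare}.
\end{proof}

\subsection{Proof of the classification}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that association is a bijection between \cadlag families and exponents of L\'evy systems, and then identify it with \eqref{eq:main}.

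\Step{1} \emph{Every \cadlag family is associated with some $H$, and \eqref{eq:inv} holds.}

The maps $h_{s,t}$ are $2$-Lipschitz, so the convergence in \ref{R1} is uniform on bounded sets of~$x$. By compactness, for each $n$ there is a partition $0=t_0<t_1<\dots$, with $t_k\to\infty$, such that
\begin{equation}\label{eq:fine}
\|h_{s,t}\|_n\le1/n\qquad\text{whenever }t_{k-1}\le s\le t<t_k .
\end{equation}
Together with \ref{R2} and \eqref{eq:sub}, this shows that $h_{s,t}(x)$ is bounded for $s\le t\le T$.

Let $[t]$ be the last partition point not exceeding $t$. Then $v^n_{s,t}:=v_{[s],[t]}$ is a step family in $\BF_d$, with $u_k=v_{t_{k-1},t_k}$. Comparing both $g^n_{s,t}$ and $g_{s,t}$ with $g_{[s],t}$ by means of \eqref{eq:nest}, we get
\[
|g^n_{s,t}(x)-g_{s,t}(x)|\le|h_{[t],t}(x)|+|h_{[s],s}(g_{s,t}(x))|\le2/n
\]
for all $s\le t\le T$, once $n$ is large. By Proposition~\ref{prop:key}, the family is associated with some~$H$. Every refinement of the partition also satisfies \eqref{eq:fine}, and by Lemma~\ref{lem:assoc}(i) every sequence of such refinements yields the same $H$. This proves \eqref{eq:inv}.

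\Step{2} \emph{This $H$ is the exponent of a unique L\'evy system.}

Write $\bar h:=h-h(0)$ for any map $h$. Put $f_r:=v_{r-,r}/v_{r-,r}(\one)\in\BF_d$, so that $h_{f_r}=\bar H_{\{r\}}$. By Lemma~\ref{lem:assoc}(iii), $\sum_{r\le t}\|h_{f_r}\|_R\le RC_R\,\delta(H_t)$. Hence \ref{S3} holds. Let $F_I:=\sum_{r\in I}h_{f_r}$ and
\[
\Phi_{s,t}(\lambda):=-\lambda\,\big(H_{(s,t]}-F_{(s,t]}\big)(\log\lambda).
\]
We claim that $\Phi^i_{s,t}\in\Gen_i$.

For each $n$ take a partition $s=t_0<\dots<t_m=t$ satisfying \eqref{eq:fine}. Choose these partitions so that each of the countably many $r\in(s,t]$ with $f_r\ne\id$ belongs to all but finitely many of them. Put $I_k:=(t_{k-1},t_k)$. Then
\[
\bar H_{(s,t]}=\sum_k\bar H_{I_k}+\sum_kh_{f_{t_k}},
\]
and the last sum tends to $F_{(s,t]}$. For $1\le R\le n$, Lemma~\ref{lem:assoc}(iii) and (iv) give
\[
\sum_k\|h_{I_k}-H_{I_k}\|_R\le\frac{C_{R+2}}{n}\,\delta(H_t),\qquad\sum_k\|\bar H_{I_k}\|_R\le RC_R\,\delta(H_t).
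\]
Therefore $\sum_k\bar h_{I_k}\to\bar H_{(s,t]}-F_{(s,t]}$, and $\sum_k\|\bar h_{I_k}\|_R$ stays bounded. Since $\|\bar h_{I_k}\|_R\le2/n$, the limit does not change if $\bar h_{I_k}$ is replaced by $\exp(\bar h_{I_k})-\one$. Thus
\[
\Phi^i_{s,t}(\lambda)=-H^i_{(s,t]}(0)\,\lambda_i+\lim_{n\to\infty}\sum_k\Big(\lambda_i-\frac{v^i_{I_k}(\lambda)}{v^i_{I_k}(\one)}\Big),
\]
and the claim follows from Lemma~\ref{lem:cone}(ii) and (iii).

Let $Q^i_t,A^i_t,B^i_t,\Gamma^{ij}_t,\pi^i_t$ be the parameters of $\Phi^i_{0,t}$ in \eqref{eq:mech}. We have $\Phi_{0,t}=\Phi_{0,s}+\Phi_{s,t}$, and parameters are unique. So all of them except $A^i_t$ are non-decreasing in $t$. For each $\lambda$ the function $t\mapsto\Phi^i_{0,t}(\lambda)$ is \cadlag, and its jump at $r$ is $-H^i_{\{r\}}(0)\lambda_i$. The functional $\ell_i$ annihilates $\lambda_i$, so
\[
\ell_i(\Phi^i_{0,t})=Q^i_t+2B^i_t+\sum_{j\ne i}\Gamma^{ij}_t+\int\omega_i\,\di\pi^i_t
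\]
is continuous in $t$. Each summand is non-decreasing, hence continuous. The increasing family $(\pi^i_t)$ defines a measure $\Pi^i$ with $\Pi^i((0,t]\times\cdot)=\pi^i_t$, and \ref{S2} holds. Finally, $A_t=\Phi_{0,t}(\one)-\psi(\one,(0,t])$ is \cadlag. We have obtained a L\'evy system with exponent~$H$.

For any L\'evy system with exponent $H$ we have
\begin{equation}\label{eq:jump}
H_{\{r\}}=-(A_r-A_{r-})+h_{f_r},\qquad h_{f_r}(0)=0 .
\end{equation}
So $H$ determines the maps $f_r$, and then the other parameters by Lemma~\ref{lem:cone}(i). Formula \eqref{eq:jump} and Lemma~\ref{lem:assoc}(ii) also give the stated expression for $v_{r-,r}$.

\Step{3} \emph{The exponent $H$ of any L\'evy system is associated with a \cadlag family.}

Let $\mathcal C$ be the closure, for locally uniform convergence, of the set of finite sums of maps $h_f$ with $f\in\BF_d$. It is closed under addition and contains the constants. Each $h\in\mathcal C$ satisfies $\Lip_Rh\le C_R\,\delta(h)$.

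If $\phi^i\in\Gen_i$ for all $i$, then $x\mapsto-e^{-x}\phi(e^x)$ belongs to $\mathcal C$. Indeed, by Lemma~\ref{lem:cone}(iii) we may assume that $a_i\lambda_i-\phi^i$ is a Bernstein function for some $a_i\in\R$. Then $\id-\phi/m\in\BF_d$ for large $m$, and $m\,h_{\id-\phi/m}(x)\to-e^{-x}\phi(e^x)$ locally uniformly. In view of \eqref{eq:H} and \eqref{eq:normal}, $H$ is \cadlag in $t$, and its increment $H_I$ over any bounded interval belongs to $\mathcal C$.

Fix $n$. Choose a partition $0=t_0<t_1<\dots$, with $t_k\to\infty$, such that for $I_k:=(t_{k-1},t_k)$
\[
|H_J(0)|\le\frac1n\ \text{ for all intervals }J\subset I_k,\qquad\delta(H_{I_k})<\frac1{n^2C_n}.
\]
Since $H_{I_k}\in\mathcal C$, there are finitely many maps $u_{k,j}\in\BF_d$ fixing $\one$ such that
\[
\Big\|\sum_jh_{u_{k,j}}-\bar H_{I_k}\Big\|_n\le\frac{2^{-k}}n,\qquad\sum_j\delta(h_{u_{k,j}})<\frac1{n^2C_n}.
\]
Define a step family in $\BF_d$ as follows. At distinct points of $I_k$ place the maps $u_{k,j}$ and the map $\lambda\mapsto e^{H_{I_k}(0)}\lambda$. At $t_k$ place the map $e^{-(A_{t_k}-A_{t_k-})}f_{t_k}$. Let $H^n$ denote its sums.

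By \eqref{eq:jump}, $\|H^n_{t_k}-H_{t_k}\|_n\le1/n$ for all $k$. For $J\subset I_k$, both $\|H^n_J\|_n$ and $\|H_J\|_n$ are at most $2/n$. Hence $\|H^n_t-H_t\|_n\le5/n$ for all $t$. Now Proposition~\ref{prop:key} and Lemma~\ref{lem:assoc}(ii) apply.

\Step{4} \emph{The family associated with $H$ gives the unique solution of \eqref{eq:main}.}

Fix $t$ and $x=\log\lambda$. With $X=\log v$, write \eqref{eq:main} as $X(s)=x+\mathcal J_s(X)$. Let $\rho$ be the measure with $\rho(I)=\delta(H_I)$. If $(s,t]$ is the disjoint union of finitely many intervals $I_j$ and $X=x_j$ on $I_j$, then $\mathcal J_s(X)=\sum_jH_{I_j}(x_j)$. Therefore
\begin{equation}\label{eq:lipJ}
|\mathcal J_s(X)-\mathcal J_s(X')|\le C_R\int_{(s,t]}|X-X'|\,\di\rho
\end{equation}
for step functions $X,X'$ bounded by $R$. By uniform approximation and dominated convergence, \eqref{eq:lipJ} extends to \cadlag functions bounded by $R$.

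For the step families of Step~3, put $\mathcal J^n_s(X):=\sum_{s<r\le t}h^n_{\{r\}}(X(r))$. These functionals satisfy \eqref{eq:lipJ} with measures of total mass $\delta(H^n_t)$, which is bounded in $n$. Moreover, $\mathcal J^n_s(X)\to\mathcal J_s(X)$ for step functions $X$. Consequently $\mathcal J^n_s(X^n)\to\mathcal J_s(X)$ whenever \cadlag functions $X^n$ converge uniformly to $X$. By telescoping, $X^n(s):=g^n_{s,t}(x)$ satisfies $X^n(s)=x+\mathcal J^n_s(X^n)$. In the limit, $s\mapsto v_{s,t}(\lambda)$ solves \eqref{eq:main}.

If $X$ and $X'$ are two solutions bounded by $R$, then $m$ applications of \eqref{eq:lipJ} give
\[
|X(s)-X'(s)|\le2R\,C_R^m\,\rho^{\otimes m}\{s<r_1<\dots<r_m\le t\}\le2R\,\frac{(C_R\,\delta(H_t))^m}{m!}.
\]
So $X=X'$.

\medskip
Steps 3 and 4 prove the second part of the theorem. Steps 1, 2 and 4 prove the existence in the first part. If $(v_{s,t})$ solves \eqref{eq:main} for some L\'evy system, then by Steps 3 and 4 it is associated with the exponent of that system. So the system is unique by Lemma~\ref{lem:assoc}(i) and Step~2.
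\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
By \eqref{eq:sub} and \eqref{eq:nest}, a \cadlag family is topological if and only if $v_{r-,r}=\id$ for all $r$. Since $f_r(\one)=\one$, this means that $A_r=A_{r-}$ and $f_r=\id$ for all $r$.

In that case let $\theta(t):=t+\sum_i\ell_i\big(\psi^i(\cdot,(0,t])\big)$ and $w_{\theta(s),\theta(t)}(\lambda):=e^{-A_s}v_{s,t}(e^{A_t}\lambda)$. By \eqref{eq:main},
\[
\log\frac{w_{\theta(s),\theta(t)}(\lambda)}\lambda=-\int_{(s,t]}\frac{\psi(v(r),\di r)}{v(r)},\qquad v(r):=v_{r,t}(e^{A_t}\lambda).
\]
The right-hand side is $O(\theta(t)-\theta(s))$, locally uniformly in $(s,t,\lambda)$. Hence $w$ is locally Lipschitz in the time parameters by \eqref{eq:nest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
By Step~1 above and Proposition~\ref{prop:key}, for each $n$ there is a step family in $\BF_d$ whose maps $h_{s,t}$ and $H_t$ are within $1/n$ of those of $(v^n_{s,t})$ in $\|\cdot\|_n$, for $s\le t\le n$. Apply Proposition~\ref{prop:key} and Lemma~\ref{lem:assoc} to this sequence.
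\end{proof}

\subsection{Families with no regularity in time}\label{ss:noreg}
A \textsl{monomial matrix} is the product of a permutation matrix and a diagonal matrix with positive diagonal entries. If $(v_{s,t})$ is a reverse evolution family in $\BF_d$, then so is $(M_s^{-1}\circ v_{s,t}\circ M_t)$ for any monomial matrices $M_t$, which need not even depend measurably on $t$. This amounts to renaming the types and changing their units at each time. For non-degenerate families, the only other source of irregularity is the choice of clock.

\begin{theorem}\label{thm:noreg}
Let $(v_{s,t})_{a\le s\le t\le b}$ be any reverse evolution family in $\BF_d$ on a compact time interval, and suppose that $\det Dv_{a,b}\not\equiv0$. Then there are monomial matrices $M_t$, a strictly increasing function $\theta\colon[a,b]\to[0,\infty)$ and a \cadlag reverse evolution family $(w_{s,t})$ in $\BF_d$ such that
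\[
v_{s,t}=M_s\circ w_{\theta(s),\theta(t)}\circ M_t^{-1},\qquad a\le s\le t\le b.
\]
\end{theorem}

\begin{proof}
We may conjugate the family by monomial matrices as above.

\Step{1} Choose $\lambda$ with $\det Dv_{a,b}(\lambda)\ne0$, and conjugate by the diagonal matrices with diagonals $v_{t,b}(\lambda)$. Then $g_{s,t}(0)=0$ for all $s\le t$. The substochastic matrices $P_{s,t}:=Dg_{s,t}(0)$ satisfy $P_{s,u}=P_{s,t}P_{t,u}$ and $\det P_{a,b}\ne0$. By Hadamard's inequality, $|\det P_{s,t}|\le1$. So $\tau(t):=-\log|\det P_{a,t}|$ is finite and non-decreasing, and $|\det P_{s,t}|=e^{-(\tau(t)-\tau(s))}$.

\Step{2} Let $P$ be substochastic with $|\det P|=e^{-\eta}$, where $\eta<1/10$. We claim that $\|P-\Sigma\|\le4\eta$ for a permutation matrix $\Sigma$. By Hadamard's inequality, each row $p$ satisfies
\[
1-2\eta\le e^{-2\eta}\le\sum_jp_j^2\le\max_jp_j .
\]
So $p$ is within $4\eta$ of some $\ee_j$ in the $\ell^1$ norm. If two rows had the same $j$, then subtracting one from the other would give $e^{-\eta}\le8\eta$, which is false. This proves the claim.

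Split $[a,b]$ into the finitely many intervals on which $\lfloor10\tau\rfloor$ is constant. For $s\le t$ in one of them, let $\Sigma_{s,t}$ be the permutation matrix given by the claim for $P_{s,t}$. For $s\le t\le u$ in that interval,
\[
\|\Sigma_{s,t}\Sigma_{t,u}-\Sigma_{s,u}\|\le8(\tau(u)-\tau(s))<1,
\]
so $\Sigma_{s,t}\Sigma_{t,u}=\Sigma_{s,u}$. Fix a point $c$ of the interval. Put $\Sigma_t:=\Sigma_{t,c}$ for $t\le c$ and $\Sigma_t:=\Sigma_{c,t}^{-1}$ for $t\ge c$. Then $\Sigma_{s,t}=\Sigma_s\Sigma_t^{-1}$. After conjugating by these matrices, we have
\[
\|Dh_{s,t}(0)\|\le4(\tau(t)-\tau(s))\qquad\text{whenever }\lfloor10\tau(s)\rfloor=\lfloor10\tau(t)\rfloor.
\]

\Step{3} Put $\theta(t):=t-a+\tau(t)+\lfloor10\tau(t)\rfloor$. For all $s\le t$ and $R\ge1$,
\[
\|h_{s,t}\|_R\le4RC_R\,(\theta(t)-\theta(s)).
\]
This follows from \eqref{eq:harnack} if $s$ and $t$ lie in the same interval, and from $\|h_{s,t}\|_R\le2R$ otherwise. Each $g_{s,t}$ maps $\{|x|\le R\}$ into itself. So by \eqref{eq:nest}, $g_{s,t}$ is a Lipschitz function of $(\theta(s),\theta(t))$ in $\|\cdot\|_R$.

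Consequently the family, indexed by $(\theta(s),\theta(t))$, extends continuously to a reverse evolution family $(\tilde v_{\alpha,\beta})$ in $\BF_d$ indexed by $\alpha\le\beta$ in the closure $\Theta$ of $\theta([a,b])$. The function $[\alpha]:=\max(\Theta\cap[0,\alpha])$ is non-decreasing and right-continuous, with left limits in $\Theta$. Hence $w_{\alpha,\beta}:=\tilde v_{[\alpha],[\beta]}$ is a \cadlag family with the required property.
\end{proof}

\begin{remark}
The hypothesis on the determinant cannot be omitted. Let $v_{s,t}=f$ for all $s<t$, where $f=f\circ f$ is a constant map or a singular stochastic projection. Then $\det Dv_{s,t}\equiv0$ for all $s<t$. On the other hand, by \eqref{eq:fine} and \eqref{eq:harnack}, a \cadlag family has $\|Dh_{s,t}(0)\|<1$ whenever $s$ and $t$ lie in the same interval of a suitable locally finite partition.
\end{remark}

For one type we can also describe the degenerate families. Let $(k_{s,t})$ be any Markov transition kernels on $[0,\infty]$ with the branching property, with $k_{s,s}(z,\cdot)=\delta_z$, and with $0$ and $\infty$ absorbing. This is the definition in~\cite{GHP} with the continuity axiom deleted.

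For $0<z<\infty$ the Laplace transform of $k_{s,t}(z,\cdot)$ is multiplicative in $z$ and takes values in $[0,1]$. So it equals $e^{-zv_{s,t}}$, where $v_{s,t}$ is a Bernstein function, possibly constant or zero, or $v_{s,t}\equiv\infty$. Extend $v_{s,t}$ continuously to a self-map of $[0,\infty]$. The Chapman--Kolmogorov equation is then equivalent to $v_{s,u}=v_{s,t}\circ v_{t,u}$.

\begin{corollary}\label{cor:all}
Such families $(k_{s,t})$ correspond bijectively to the following data:
\begin{enumerate}[label=\rm(\alph*)]
\item a partition of $[0,\infty)$ into intervals, singletons being allowed;
\item on each interval $I$ of the partition, a reverse evolution family of non-constant Bernstein functions;
\item on each bounded interval $I$ of the partition, a function $c\colon I\to[0,\infty]$ such that $c(s)=v_{s,t}(c(t))$ for $s\le t$ in $I$.
\end{enumerate}
If $s<t$ lie in different intervals, then $v_{s,t}\equiv c(s)$. On each compact subinterval, the family in {\rm(b)} is obtained from a L\'evy system as in Theorems~\ref{thm:main} and~\ref{thm:noreg}. The function in {\rm(c)} is determined by one value $c(s_0)$, which can be any point of the non-empty interval $\bigcap_{t\in I,\,t\ge s_0}[v_{s_0,t}(0),v_{s_0,t}(\infty)]$.
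\end{corollary}

\begin{proof}
A non-constant Bernstein function is strictly increasing on $[0,\infty]$. So $v_{s,t}\circ v_{t,u}$ is non-constant if and only if both factors are. Thus ``$v_{s,t}$ is non-constant'' defines an equivalence relation on times, whose classes are intervals. Theorem~\ref{thm:noreg} applies within each class.

If $v_{s,t}$ is constant, then $v_{s,u}=v_{s,t}\circ v_{t,u}$ is the same constant for all $u\ge t$. Call it $c(s)$. The relation in (c) is the composition rule for $s\le t$ in one class and $u$ in a later one. Conversely, for any data (a)--(c), the composition rule holds by (b) if $s,t,u$ lie in one interval, by (c) if only $s$ and $t$ do, and trivially otherwise. The last assertion holds because the maps in (b) are continuous and injective, and the ranges of $v_{s_0,t}$ are nested compact intervals.
\end{proof}

\section{Scaling limits of branching processes on discrete space}\label{sec:GW}

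\subsection{A criterion for convergence}
For each $n$, fix times $0<t_{n,1}<t_{n,2}<\dots$ tending to infinity and a vector $\mathbf N_n=(N_{n,1},\dots,N_{n,d})\in\N^d$. Assume that $\min_iN_{n,i}\to\infty$. Consider a population with $d$ types. At time $t_{n,k}$ each individual of type $i$ is replaced, independently, by offspring whose numbers are distributed as a random vector $\xi^i_{n,k}\in\{0,1,2,\dots\}^d$. We assume only that $\xi^i_{n,k}$ is not almost surely zero.

Let $Z^n_t$ be the vector of population sizes divided by $\mathbf N_n$. Put
\[
u^i_{n,k}(\lambda):=-N_{n,i}\log\EE\big[E_\lambda(\xi^i_{n,k}/\mathbf N_n)\big],
\]
and let $(v^n_{s,t})$ be the step family with maps $u_{n,k}$ and atoms $t_{n,k}$. The branching property gives
\begin{equation}\label{eq:GWlap}
\EE\big[E_\lambda(Z^n_t)\,\big|\,Z^n_s=z\big]=E_{v^n_{s,t}(\lambda)}(z).
\end{equation}
Taking $z=\ee_i/N_{n,i}$ shows that this sequence of step families is admissible. Convergence in law refers to the Skorokhod space $D([0,\infty),S)$.

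\begin{theorem}\label{thm:GW}
The following conditions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item for each $\lambda\in V$, the sums
\begin{equation}\label{eq:GWsum}
\sum_{k:\ t_{n,k}\le t}\log\frac{u_{n,k}(\lambda)}{\lambda}
\end{equation}
converge in $\R^d$ as $n\to\infty$, locally uniformly in $t\ge0$;
\item for each $\lambda\in V$, $\log v^n_{s,t}(\lambda)$ converges in $\R^d$, locally uniformly in $(s,t)\in\Delta$.
\end{enumerate}
If they hold, the limit in {\rm(a)} is $H_t(\log\lambda)$ for the exponent $H$ of a L\'evy system, and $v^n_{s,t}$ converges to the corresponding family $(v_{s,t})$. If, in addition, $Z^n_0=z_n\to z$, then $Z^n$ converges in law to the branching process with Laplace exponents $(v_{s,t})$ started at~$z$. Every \cadlag reverse evolution family in $\BF_d$ arises in this way.
\end{theorem}

In contrast with \cite{Kur,Bor} no moments are required. In contrast with \cite{BS}, nothing is assumed about the total variation of the drifts.

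\begin{proof}
The equivalence and the identification of the limits follow from Proposition~\ref{prop:key}, Lemma~\ref{lem:assoc} and the proof of Theorem~\ref{thm:main}.

For $s_1<\dots<s_m$, formula \eqref{eq:GWlap} gives $\EE\big[\prod_jE_{\lambda^{(j)}}(Z^n_{s_j})\big]=E_{\mu_n}(z_n)$, where
\[
\mu_n=v^n_{0,s_1}\big(\lambda^{(1)}+v^n_{s_1,s_2}(\lambda^{(2)}+\dots+v^n_{s_{m-1},s_m}(\lambda^{(m)})\cdots)\big).
\]
So the finite-dimensional distributions converge to those of the stated process. The latter are right-continuous in the times, so it remains to prove tightness.

Let $\dist$ be a metric on $S$. On $S\times S$ it is a uniform limit of finite sums $\sum_j\varphi_j(z)\chi_j(z')$, where $\varphi_j\in C(S)$ and each $\chi_j$ is $1$ or some $E_\lambda$. Also $|E_\mu-E_\lambda|\le|\log\mu-\log\lambda|$ on $S$, and $\dist(z,z)=0$. Hence for each $\varepsilon>0$ there are $C$ and $R$ such that
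\begin{equation}\label{eq:dist}
\EE\big[\dist(z,Z^n_t)\,\big|\,Z^n_s=z\big]\le\varepsilon+C\|h^n_{s,t}\|_R\qquad\text{for all }n,s,t,z.
\end{equation}
Since $h^n\to h$ uniformly on bounded sets and $(v_{s,t})$ satisfies \ref{R1}, the hypothesis of Lemma~\ref{lem:tight} holds. So $(Z^n)$ is tight.

For the last assertion, let $f\in\BF_d$ and $N\in\N$. Let $q_i$ be the constant term of $f^i$. The function $f^i_N(\lambda):=f^i(\lambda)-q_ie^{-N\ip\lambda\one}$ is a non-zero Bernstein function with no constant term. So $e^{-f^i_N/N}$ is the Laplace transform of a finite random vector $Y$. Given $Y$, let $\xi^i$ have independent Poisson coordinates with means $NY_j$. With all scaling constants equal to $N$, these offspring laws give the map
\[
u(\lambda)=f_N\big(N(\one-e^{-\lambda/N})\big),
\]
which tends to $f$ locally uniformly as $N\to\infty$. Given a \cadlag family, take step families in $\BF_d$ converging to it. Apply this construction to the maps of the $n$-th one, with $N\ge n$ so large that $H^n_t$ changes by at most $1/n$ in $\|\cdot\|_n$ for $t\le n$. Then (a) holds with the required limit.
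\end{proof}

\begin{example}
Let $d=1$, $1<\alpha<2$, $N_{n,1}=n$ and $t_{n,k}=kn^{1-\alpha}$. Let $\xi_{n,k}$ have the generating function
\[
1-m_{n,k}(1-z)+\frac{m_{n,k}}{\alpha}(1-z)^\alpha,\qquad0<m_{n,k}\le2.
\]
Its mean is $m_{n,k}$ and its variance is infinite. Uniformly in $k$,
\[
\log\frac{u_{n,k}(\lambda)}\lambda=\log m_{n,k}-\frac{\lambda^{\alpha-1}}\alpha\,n^{1-\alpha}+o(n^{1-\alpha}).
\]
So (a) holds if and only if $-\sum_{t_{n,k}\le t}\log m_{n,k}$ converges locally uniformly to some $A_t$. Every continuous $A$ with $A_0=0$ can occur, for instance a Brownian path. Solving \eqref{eq:main} gives
\[
v_{s,t}(\lambda)=e^{A_s}\Big[(e^{-A_t}\lambda)^{1-\alpha}+\frac{\alpha-1}\alpha\int_s^te^{(\alpha-1)A_r}\,\di r\Big]^{-1/(\alpha-1)}.
\]
\end{example}

\subsection{Necessity of the criterion}
For stochastically continuous limits, the criterion is also necessary for convergence of the processes started at time $0$. The limit is not assumed to be Markov.

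\begin{theorem}\label{thm:GWconv}
The following conditions are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item for each $\lambda\in V$, the sums \eqref{eq:GWsum} converge locally uniformly to a continuous $\R^d$-valued function of~$t$;
\item for each $i$, the process $Z^n$ started at $Z^n_0=\ee_i$ converges in law to a stochastically continuous process $Z^{(i)}$, and these limits are non-degenerate: there is no $t\ge0$ and no proper linear subspace $L\subset\R^d$ such that $Z^{(i)}_t\in L\cup\{\infty\}$ almost surely for all~$i$.
\end{enumerate}
For $d=1$, non-degeneracy means that $\PP[0<Z^{(1)}_t<\infty]>0$ for all $t$.
\end{theorem}

\begin{proof}
We prove the two implications separately.

\Step{1} (i)\,$\Rightarrow$\,(ii). Convergence holds by Theorem~\ref{thm:GW}. The limit family is topological by \eqref{eq:jump} and Corollary~\ref{cor:top}. Estimate \eqref{eq:dist} holds equally for the limit process, which is therefore stochastically continuous.

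The map $v_{0,t}$ is injective. Indeed, let $X(r):=g_{r,t}(x)$ and $X'(r):=g_{r,t}(x')$, and suppose that $X(0)=X'(0)$. Equation \eqref{eq:main} with terminal time $r$ and estimate \eqref{eq:lipJ} give
\[
|X(r)-X'(r)|\le C_R\int_{(0,r]}|X-X'|\,\di\rho
\]
for a suitable $R$. Here $\rho$ has no atoms, so $x=x'$ by Gronwall's inequality. If the limits were degenerate at time $t$, then $v_{0,t}$ would be constant along segments orthogonal to $L$, a contradiction.

\Step{2} (ii)\,$\Rightarrow$\,(i). Fix $\lambda\in V$. Suppose that, along a subsequence, $(s_n,t_n)\to(s,t)$ in $\Delta$ and $\mu_n:=v^n_{s_n,t_n}(\lambda)\to\mu\in[0,\infty]^d$. The process $Z^{(i)}$ is almost surely continuous at $s$ and $t$. So $(Z^n_{s_n},Z^n_{t_n})$ converges in law to $(Z^{(i)}_s,Z^{(i)}_t)$ when $Z^n_0=\ee_i$. By \eqref{eq:GWlap}, for every continuous $\varphi$ with compact support in $[0,\infty)^d$,
\begin{equation}\label{eq:two}
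\EE\big[\varphi(Z^n_{s_n})E_{\mu_n}(Z^n_{s_n})\big]=\EE\big[\varphi(Z^n_{s_n})E_\lambda(Z^n_{t_n})\big]\longrightarrow\EE\big[\varphi(Z^{(i)}_s)E_\lambda(Z^{(i)}_t)\big].
\end{equation}
If all coordinates of $\mu$ are finite, it follows that
\begin{equation}\label{eq:mu}
\EE\big[\varphi(Z^{(i)}_s)\,e^{-\ip\mu{Z^{(i)}_s}}\big]=\EE\big[\varphi(Z^{(i)}_s)E_\lambda(Z^{(i)}_t)\big]\qquad\text{for all }\varphi\text{ and }i.
\end{equation}
This determines $\ip\mu{Z^{(i)}_s}$ almost surely on $\{Z^{(i)}_s\ne\infty\}$. By non-degeneracy, \eqref{eq:mu} has at most one solution $\mu\in[0,\infty)^d$.

Suppose first that $s=t$. If $\mu_j=\infty$, take $\varphi\ge0$ with support in $\{y_j>0\}$. The left-hand side of \eqref{eq:two} tends to $0$. Hence $Z^{(i)}_s\in\{y_j=0\}\cup\{\infty\}$ almost surely for all $i$, contrary to non-degeneracy. So $\mu$ is finite, and $\mu=\lambda$ by \eqref{eq:mu}.

It follows that for each $T$ there is $\eta>0$ such that $|h^n_{s,t}(\log\lambda)|\le1$ for all large $n$ and all $s\le t\le T$ with $t-s\le\eta$. By \eqref{eq:sub}, $h^n_{s,t}(\log\lambda)$ is bounded for large $n$ and $s\le t\le T$. So for arbitrary $(s,t)$ every limit $\mu$ lies in $V$, and by \eqref{eq:mu} it depends only on $(s,t,\lambda)$.

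Thus $v^n_{s_n,t_n}(\lambda)$ converges to this value whenever $(s_n,t_n)\to(s,t)$. This is equivalent to locally uniform convergence to a continuous $V$-valued function of $(s,t)$. Now (i) follows from Theorem~\ref{thm:GW} and Corollary~\ref{cor:top}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}
The function $\sum_j\partial_j^2\phi$ is the Laplace transform of the measure $2b\delta_0+(\sum_jy_j^2)\,\pi(\di y)$. So $\phi$ determines $b$ and $\pi$, and then the remaining affine part. The formula for $\ell_i(\phi)$ is a direct computation. This proves (i).

For $y\in\Y$ put
\[
K_y(\lambda):=\frac{e^{-\ip\lambda y}-1+\lambda_i(1-e^{-y_i})}{\omega_i(y)},\qquad\text{so that }\ell_i(K_y)=1.
\]
Locally uniformly in $\lambda\in V$,
\begin{align*}
K_y(\lambda)&=\frac{\frac12(\lambda_i^2-\lambda_i)\,y_i^2-\sum_{j\ne i}\lambda_jy_j}{y_i^2+\sum_{j\ne i}y_j}+o(1)&&\text{as }y\to0,\\
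K_y(\lambda)&=-1+\lambda_i(1-e^{-y_i})+o(1)&&\text{as }y\to\infty.
\end{align*}
Hence the closure $\mathcal K$ of $\{K_y:y\in\Y\}$ in $C(V)$ is compact. Each of its other elements is a convex combination of $\frac12(\lambda_i^2-\lambda_i)$ and the functions $-\lambda_j$, $j\ne i$, or has the form $c\lambda_i-1$. Letting $y$ move along the axes shows that $\mathcal K$ contains $\frac12(\lambda_i^2-\lambda_i)$, each $-\lambda_j$ with $j\ne i$, and $\lambda_i-1$.

Since $1-e^{-y_i}-y_i1_{\{|y|<1\}}=O(\omega_i(y))$, the cone $\Gen_i$ therefore consists exactly of the functions
\[
\phi(\lambda)=a\lambda_i+\int_{\mathcal K}K(\lambda)\,m(\di K),
\]
with $a\in\R$ and $m$ a finite measure on $\mathcal K$. Moreover, $m(\mathcal K)=\ell_i(\phi)$.

If a sequence $\phi_n$ converges pointwise to a finite limit, the masses $m_n(\mathcal K)$ are bounded. Along a subsequence $m_n$ converges weakly, and then $a_n$ converges too. This proves (ii).

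The functions in (iii) clearly belong to $\Gen_i$. They include every $\phi$ for which $m$ is carried by finitely many of the $K_y$, and such measures are weakly dense. This proves (iii). \qed

\section{A tightness lemma}\label{app:tight}
The following lemma is a version of the classical criteria for Markov processes which allows fixed discontinuities.

\begin{lemma}\label{lem:tight}
Let $Z^n$ be right-continuous Markov processes with values in a compact metric space $S$, each constant between the points of a deterministic locally finite set of times. For $\varepsilon>0$ and an interval $I$, put
\[
\alpha_n(I):=\sup\PP\big[\dist(z,Z^n_t)>\varepsilon/2\,\big|\,Z^n_s=z\big],
\]
the supremum being over $s\le t$ in $I$ and over the states $z$ of $Z^n$. Suppose that for all $\varepsilon>0$ and $r\ge0$ we have $\lim_{\eta\to0}\limsup_n\alpha_n(I)=0$, both for $I=[r,r+\eta]$ and, if $r>0$, for $I=[r-\eta,r)$. Then $(Z^n)$ is tight in $D([0,\infty),S)$.
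\end{lemma}

\begin{proof}
Fix $T$ and $\varepsilon$. Stopping at the first time when $\dist(z,Z^n)>\varepsilon$ gives, for $s\in I$,
\begin{equation}\label{eq:max}
\PP\Big[\sup_{t\in I,\ t\ge s}\dist(z,Z^n_t)>\varepsilon\ \Big|\ Z^n_s=z\Big]\le2\alpha_n(I).
\end{equation}
This controls the oscillation on one-sided neighbourhoods of any fixed time, in particular of $0$ and $T$. Let $G^n_\eta$ be the event that there are $s<t<u\le T$ with $u-s\le\eta$ such that both $\dist(Z^n_s,Z^n_t)$ and $\dist(Z^n_t,Z^n_u)$ exceed $2\varepsilon$. By the standard criterion in terms of the modulus $w''$ (see \cite[Theorem~12.4 and Sections~13 and~16]{Bil}), it suffices to prove that $\lim_{\eta\to0}\limsup_n\PP[G^n_\eta]=0$.

Put $\sigma_0:=0$ and $\sigma_{k+1}:=\inf\{t>\sigma_k:\dist(Z^n_{\sigma_k},Z^n_t)>\varepsilon\}$. By compactness, for each $\alpha>0$ we can split $[0,T+1)$ into finitely many intervals $[r_{j-1},r_j)$ on each of which $\alpha_n\le\alpha$ for large $n$. By \eqref{eq:max}, given the past up to $\sigma_k<T+1$, the probability that $\sigma_{k+1}$ lies in the same interval as $\sigma_k$ is at most $2\alpha$.

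Taking $\alpha=1/4$, we see that $\sum_k\PP[\sigma_k<T+1]\le K$ for large $n$, where $K$ is twice the number of intervals of that partition. For the partition belonging to an arbitrary $\alpha$, the probability that some interval contains two of the $\sigma_k$ is then at most $2\alpha K$.

On $G^n_\eta$, each of $(s,t]$ and $(t,u]$ contains some $\sigma_k$. So either an interval of the partition contains two of them, or $r_j\in(s,u]$ for some $j$. In the latter case $Z^n$ oscillates by more than $2\varepsilon$ on $[r_j-\eta,r_j)$ or on $[r_j,r_j+\eta]$. By \eqref{eq:max},
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\PP[G^n_\eta]\le2\alpha K,
\]
and $\alpha$ is arbitrary.
\end{proof}

\end{document}
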